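\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}
\title{The sharp exponent in Bohr's condition for perturbed Beurling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broucke, Kouroupis, and Perfekt proved that Beurling primes $q_n$ whose zeta function has a finite abscissa of convergence $\sigma_c$ can be moved by at most $q_n^{-A}$ so that the resulting integers satisfy Bohr's condition, $\nu_{n+1}-\nu_n\gg\nu_{n+1}^{-c}$ for some $c$. We show that a single perturbation achieves this for every $c>A+\sigma_c$, and that this range is sharp. For Bohr's theorem itself we remove the hypothesis $\sigma_c<\infty$ and reduce the perturbation to $\exp(-q_n^{o(1)})$, which is also sharp. Finally, we construct a system of positive density which satisfies the Riemann hypothesis and has gaps $\gg_\eps\nu_{n+1}^{-\eps}$ for every $\eps>0$.
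\end{abstract}
\maketitle

\section{Introduction}
A sequence of frequencies $\{\lambda_n\}_{n\ge1}$ is said to satisfy Bohr's theorem if every somewhere convergent Dirichlet series
\[
f(s)=\sum_{n\ge1}a_ne^{-\lambda_ns}
\]
that extends to a bounded analytic function in $\{\Re s>0\}$ converges uniformly in each half-plane $\{\Re s\ge\eps\}$, $\eps>0$. This property underlies the Hardy space theory of such series \cite{DS}. It is usually verified through the gap conditions of Bohr, Landau, or Bayart, for which we refer to \cite{Bay,Sch}.

We are concerned with frequencies that have a multiplicative structure. A sequence of Beurling primes is an unbounded sequence $q$ of real numbers $1<q_1<q_2<\cdots$ whose logarithms are linearly independent over $\mathbb Q$. Its finite products $1=\nu_1<\nu_2<\cdots$ are the Beurling integers, and the frequencies are $\lambda_n=\log\nu_n$. We write
\[
\zeta_q(s)=\prod_{n\ge1}(1-q_n^{-s})^{-1},\qquad \pi_q(x)=\sum_{q_n\le x}1,\qquad N_q(x)=\sum_{\nu_n\le x}1,
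\]
and let $\sigma_c(\zeta_q)$ be the abscissa of convergence of $\zeta_q$. Bohr's condition says that the \emph{gap exponent}
\[
\gamma(q)=\inf\{c\in\mathbb R:\ \nu_{n+1}-\nu_n\gg\nu_{n+1}^{-c}\}
\]
is finite. If $N_q(x)\gg x$, then $\gamma(q)\ge0$ by the pigeonhole principle.

Broucke, Kouroupis, and Perfekt \cite[Theorem 1.2]{BKP} showed that if $\sigma_c(\zeta_q)<\infty$ and $A>0$, then there are Beurling primes $\tilde q$ with $|\tilde q_n-q_n|\le q_n^{-A}$ and $\gamma(\tilde q)<\infty$. The exponent supplied by their proof exceeds $6A$ and depends on $q$ in an unspecified way. Our first result gives the best possible exponent. It involves the quantity
\[
B(q,A)=\limsup_{x\to\infty}\frac{\log^+\#\{n:\ x\le q_n\le x+x^{-A}\}}{\log x},
\]
which measures the clustering of $q$ and satisfies $0\le B(q,A)\le\sigma_c(\zeta_q)$ for $A>-1$.

\begin{theorem}\label{sharp}
Let $q$ be an unbounded non-decreasing sequence with $q_1>1$ and $\sigma_c(\zeta_q)<\infty$, and let $A>-1$. There is a sequence of Beurling primes $\tilde q$ such that
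\begin{equation}\label{pert}
|\tilde q_n-q_n|\le q_n^{-A},\qquad n\in\mathbb N,
\end{equation}
and
\[
\gamma(\tilde q)\le A+B(q,A)\le A+\sigma_c(\zeta_q).
\]
Suppose also that $q_{n+1}-q_n\le q_n^{-A}$ infinitely often, as is automatic when $B(q,A)>0$. Then every sequence of Beurling primes satisfying \eqref{pert} has $\gamma(\tilde q)\ge A+B(q,A)$.
\end{theorem}

The bound $A+\sigma_c(\zeta_q)$ is attained for every $A$ and every value $\sigma\ge0$ of the abscissa: put $\lceil2^{k\sigma}\rceil+1$ primes in $[2^k,2^k+2^{-kA}]$ for each $k\ge1$.

Bohr's condition forces the abscissa to be finite. For Bohr's theorem no such hypothesis is needed, and a much smaller perturbation suffices.

\begin{theorem}\label{general}
Let $q$ be any unbounded non-decreasing sequence with $q_1>1$, and let $\omega\colon[1,\infty)\to(0,\infty)$ satisfy $\omega(x)\ll_\eps x^\eps$ for every $\eps>0$. There is a sequence of Beurling primes $\tilde q$ for which Bohr's theorem holds and
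\[
|\tilde q_n-q_n|\le e^{-\omega(q_n)},\qquad n\in\mathbb N.
\]
For every $\delta>0$, the same statement with $\omega(x)=x^\delta$ is false.
\end{theorem}

Using the random primes of Broucke and Vindas \cite{BV}, the authors of \cite{BKP} also found a system which satisfies Bohr's condition and the Riemann hypothesis, with $\pi_q(x)=\li(x)+O(1)$ and $N_q(x)=ax+O_\eps(x^{1/2+\eps})$. Here
\[
\li(x)=\int_1^x\frac{1-u^{-1}}{\log u}\,du.
\]
Their proof gives $\gamma(q)\le2+\eps$. We halve this exponent while keeping all of their conclusions, and we reach the optimal exponent $0$ at the cost of a larger error term for $N_q$.

\begin{theorem}\label{RH}
Let $0<\delta\le1/2$. There are systems of Beurling primes $q$ such that $\pi_q(x)=\li(x)+O(1)$, such that $\zeta_q$ is analytic and zero-free in $\{\Re s>1/2\}$ apart from a simple pole at $s=1$, and such that any prescribed one of the following holds with some $a>0$.
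\begin{enumerate}[$(i)$]
\item $\gamma(q)=0$ and $N_q(x)=ax+O\bigl(xe^{-c\sqrt{\log x\log\log x}}\bigr)$ for some $c>0$.
\item $\gamma(q)\le\delta$ and $N_q(x)=ax+O(x^{1-\delta^2/300})$.
\item $\gamma(q)\le1$ and $N_q(x)=ax+O_\eps(x^{1/2+\eps})$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

The gap estimates of \cite{BKP} come from the Borel--Cantelli lemma, and part $(iii)$ is a refinement of that argument. It pays for every \emph{pair} of integers, so we need a different method for Theorem~\ref{sharp} and for parts $(i)$ and $(ii)$.

We construct $\log\tilde q_n$ digit by digit. The leading digits are dictated by $q_n$. The later digits alternate between discrete logarithms of an ordinary prime $p_n$ and check digits, which control the carries. A covering lemma lets us choose $p_n$ so that the leading digits are also discrete logarithms of $p_n$, up to a correction short enough to be stored in the check digits. A near coincidence of Beurling integers then gives a congruence between ordinary integers which are smaller than the modulus.

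The use of discrete logarithms as digits is taken from Cilleruelo's construction of Sidon sequences \cite{Cil}, which followed work of Ruzsa \cite{Ru98}. Ruzsa \cite{Ru23} has also used the arithmetic of quadratic fields to find irrational Beurling primes with $\pi_q(x)\gg x/\log x$ and integer gaps bounded below. In those examples the positions of the primes are not prescribed.

The theorems are proved in Section 2. In Section 3 we discuss what remains open.

\subsection*{Notation}
We write $s=\sigma+it$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. For a finitely supported integer sequence $c=(c_j)$ we put $|c|=\sum|c_j|$, $\langle c,\phi\rangle=\sum c_j\phi_j$, and
\[
H(c)=\max\Bigl(\prod_{c_j>0}q_j^{c_j},\ \prod_{c_j<0}q_j^{-c_j}\Bigr).
\]
Thus $|c|\le2\log H(c)/\log q_1$. Implied constants may depend on the sequences and parameters that have been fixed.

\section{Proof of the main results}

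We start with a standard doubling argument, familiar for instance from linear hashing \cite{ADMPT}.

\begin{lemma}\label{cover}
Let $G$ be a finite abelian group, and let $S\subset G$ satisfy $2^k|S|>|G|\log|G|$. There are $w_1,\dots,w_k\in G$ such that every element of $G$ equals $sw_1^{\alpha_1}\cdots w_k^{\alpha_k}$ for some $s\in S$ and $\alpha_1,\dots,\alpha_k\in\{0,1\}$.
\end{lemma}
\begin{proof}
Let $E=G\setminus S$. The average of $|E\cap wE|/|G|$ over $w\in G$ is $(|E|/|G|)^2$. Hence, for a suitable $w$, the complement of $S\cup wS$ has density at most $(|E|/|G|)^2$. After $k$ such steps the complement has density at most $\exp(-2^k|S|/|G|)<1/|G|$, so it is empty.
\end{proof}

The next proposition contains the main construction. The parameter $\eta$ and part (b) are needed only for Theorem~\ref{RH}$(ii)$.

\begin{proposition}\label{key}
Let $\theta>0$, $B\ge0$, $0<\rho\le1$, and $0\le\eta\le1/10$, and put $\tau=(1+\eta)^4(\theta+B)$. Let $q$ be an unbounded non-decreasing sequence with $q_1>1$ such that, for every $\eps>0$,
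\begin{equation}\label{local}
\#\{j:\ u\le\log q_j\le u+e^{-\theta u}\}\ll_\eps e^{(B+\eps)u},\qquad u\ge0.
\end{equation}
Then there are real numbers $\phi_j$ with $0\le\phi_j-\log q_j\le\rho q_j^{-\theta}$ such that the following hold for every $\eps>0$ and every $X\ge X_0(\eps)$.
\begin{enumerate}[{\rm(a)}]
\item If $c\ne0$ and $H(c)\le X$, then $|\langle c,\phi\rangle|\ge X^{-\tau-\eps}$.
\item There is an integer $M\in[X^\theta,X^{\tau+\eps}]$ such that $\|M\phi_j\|\le X^{-\eta^2\theta}$ whenever $q_j\le X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the base.} For $k\ge1$ choose an ordinary prime $\ell_k$ with
\[
\exp\bigl(k^4(1+\eta)^k\bigr)<\ell_k\le2\exp\bigl(k^4(1+\eta)^k\bigr),
\]
and a primitive root $g_k$ modulo $\ell_k$. Note that $\ell_{k+1}>2\ell_k$. Put $M_0=1$ and
\[
m_k=\ell_k-1,\qquad h_k=\lceil\ell_k^\eta\rceil\,4^{k(k^2+1)},\qquad L_k=\prod_{i\le k}\ell_i,\qquad M_k=\prod_{i\le k}h_im_i.
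\]
Then $M_k\ge L_k$. Since $\log h_k=\eta\log\ell_k+O(k^3)$ and $(1+\eta)^2<2$, we have
\begin{equation}\label{growth}
\frac{\log L_k}{\log L_{k-1}}\to1+\eta,\qquad \frac{\log M_k}{\log L_k}\to1+\eta,\qquad(\log M_k)^2=o(2^k).
\end{equation}
Let $D_k$ be the least positive integer which bounds the left side of \eqref{local} for all $0\le u\le\theta^{-1}\log M_k$, and set
\[
T_k=\lceil2+\theta^{-1}\log M_k\rceil\,h_1\cdots h_kD_k,\qquad Y_k=4^kL_kT_k.
\]
The intervals $(Y_k,2Y_k]$ are disjoint. As $L_kh_1\cdots h_k\le2^kM_k$, hypothesis \eqref{local} gives
\begin{equation}\label{Ysize}
Y_k\le M_k^{1+B/\theta+o(1)}.
\end{equation}

\emph{Step 2: a supply of ordinary primes.} Let $\mathcal P_k$ be the set of primes in $(Y_k,2Y_k]$ other than the $\ell_i$. At most one prime has been excluded, so $|\mathcal P_k|\ge Y_k/(2\log Y_k)$ for large $k$. Let $S_k$ be the set of classes in $G_k=(\mathbb Z/L_k\mathbb Z)^\times$ that contain at least $2^kT_k$ elements of $\mathcal P_k$.

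The remaining classes together contain at most $2^kT_kL_k=2^{-k}Y_k$ elements of $\mathcal P_k$. By \eqref{growth} and \eqref{Ysize}, this is at most $Y_k/(4\log Y_k)$ for large $k$. No class contains more than $Y_k/L_k$ elements, so
\[
|S_k|\ge\frac{L_k}{4\log Y_k}.
\]
Since $\log Y_k\log L_k=o(2^k)$, there is a $k_0$ such that Lemma~\ref{cover} applies to $S_k\subset G_k$ for all $k\ge k_0$. Let $w_{k,1},\dots,w_{k,k}$ be the elements it provides.

\emph{Step 3: the leading digits.} Let $K_j$ be the least $k\ge k_0$ with $M_k\ge2\rho^{-1}q_j^\theta$, and let $J_k=\{j:K_j=k\}$. For $j\in J_k$ put
\[
u_{j,i}=\bigl\lfloor M_i(\log q_j+1/M_k)\bigr\rfloor,\qquad0\le i\le k,
\]
and define $z_j\in G_k$ by $z_j\equiv g_i^{u_{j,i}}\pmod{\ell_i}$ for $1\le i\le k$.

We claim that each element of $G_k$ equals $z_j$ for at most $T_k$ indices $j\in J_k$. There are at most $2+\theta^{-1}\log M_k$ possible values of $u_{j,0}$. Next, $z_j$ determines $u_{j,i}$ modulo $m_i$, and $0\le u_{j,i}-h_im_iu_{j,i-1}<h_im_i$. So at most $h_i$ values of $u_{j,i}$ are possible once $u_{j,i-1}$ is known. Finally, $u_{j,k}$ confines $\log q_j$ to an interval of length $1/M_k$. Since $q_j^\theta\le M_k$ on $J_k$, such an interval accounts for at most $D_k$ indices. This proves the claim.

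For $j\in J_k$ write $z_j=s_j\prod_{r\le k}w_{k,r}^{\alpha_{j,r}}$ with $s_j\in S_k$ and $\alpha_{j,r}\in\{0,1\}$. By the claim, each class occurs as $s_j$ at most $2^kT_k$ times. We may therefore choose \emph{distinct} primes $p_j\in\mathcal P_k$ in the classes $s_j$. Doing so for every $k\ge k_0$, we obtain distinct primes $p_1,p_2,\dots$ with
\begin{equation}\label{early}
g_i^{u_{j,i}}\equiv p_j\prod_{r\le K_j}w_{K_j,r}^{\alpha_{j,r}}\pmod{\ell_i},\qquad1\le i\le K_j.
\end{equation}
The minimality of $K_j$ and \eqref{growth} give $\log M_{K_j}\le(1+\eta+o(1))\theta\log q_j$. Hence, by \eqref{Ysize},
\begin{equation}\label{psize}
p_j\le q_j^{(1+\eta)(\theta+B)+o(1)},\qquad j\to\infty.
\end{equation}

\emph{Step 4: the remaining digits.} We define $u_{j,k}$ recursively for $k>K_j$. Consider the following integers, all of which lie in $[0,2^k)$:
\begin{enumerate}
\item[(C1)] for $1\le i\le k$, the number $1$ if $j=i$ and $0$ otherwise;
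\item[(C2)] for $1\le i<k$, the least non-negative residue of $u_{j,i}$ modulo $2^k$;
\item[(C3)] for $1\le r\le i<k$, the number $\alpha_{j,r}$ if $K_j=i$ and $0$ otherwise.
\end{enumerate}
There are at most $k^2$ of them. List them as $y_{j,k,v}$, $1\le v\le k^2$, in an order independent of $j$, completing the list with zeros. Let $a_{j,k}\in[0,m_k)$ be the integer with $g_k^{a_{j,k}}\equiv p_j\pmod{\ell_k}$, and put
\begin{equation}\label{rec}
b_{j,k}=\sum_{v=1}^{k^2}y_{j,k,v}4^{kv},\qquad u_{j,k}=h_km_ku_{j,k-1}+m_kb_{j,k}+a_{j,k}.
\end{equation}
Then
\begin{equation}\label{late}
g_k^{u_{j,k}}\equiv p_j\pmod{\ell_k},\qquad k>K_j.
\end{equation}
Since $b_{j,k}+1\le4^{k(k^2+1)}\le h_k$, the intervals $[u_{j,k}/M_k,(u_{j,k}+1)/M_k]$, $k\ge0$, are nested. Let $\phi_j$ be their common point, so that
\begin{equation}\label{approx}
0\le M_k\phi_j-u_{j,k}\le1,\qquad k\ge0.
\end{equation}
Taking $k=K_j$ gives $0\le\phi_j-\log q_j\le2/M_{K_j}\le\rho q_j^{-\theta}$. From \eqref{rec} and \eqref{approx} we also get
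\begin{equation}\label{hole}
0\le M_{k-1}\phi_j-u_{j,k-1}\le\frac{b_{j,k}+1}{h_k}\le\ell_k^{-\eta},\qquad k>K_j.
\end{equation}

\emph{Step 5: separation.} Fix $\Theta>(1+\eta)(\theta+B)$ with $(1+\eta)^3\Theta<\tau+\eps$. Let $X$ be large, and let $k$ be the least integer with $L_{k-1}>X^\Theta$. By \eqref{growth},
\[
X^\Theta<M_{k-1}<M_k\le X^{\tau+\eps},\qquad\ell_k^\eta\ge X^{\eta^2\theta}.
\]
As $\Theta>\theta$, we have $K_j<k$ whenever $q_j\le X$. So \eqref{hole} proves (b) with $M=M_{k-1}$.

To prove (a), suppose that $H(c)\le X$ and $|\langle c,\phi\rangle|\le1/M_k$. We must show that $c=0$. Since $|c|\ll\log X=o(2^k)$, we may assume that $|c|+1<2^k$. Put
\[
U_i=\sum_jc_ju_{j,i},\qquad V_v=\sum_jc_jy_{j,k,v}.
\]
Then $|V_v|<4^k$, and \eqref{approx} gives $|U_i|\le|c|+1<2^k$ for $i\le k$. By \eqref{rec},
\[
h_kU_{k-1}+\sum_{v=1}^{k^2}V_v4^{kv}=\frac1{m_k}\Bigl(U_k-\sum_jc_ja_{j,k}\Bigr).
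\]
The left side is a multiple of $4^k$, and the right side has modulus less than $2^{k+1}\le4^k$. Hence both vanish. As $4^{k(k^2+1)}$ divides $h_k$, reduction modulo $4^{2k},4^{3k},\dots$ shows in turn that $V_1=V_2=\dots=V_{k^2}=0$.

We now read off the three kinds of entries. By (C1), $c_j=0$ for $j\le k$. By (C2), $2^k$ divides $U_i$, and hence $U_i=0$, for $1\le i<k$. By (C3), $\sum_{j\in J_i}c_j\alpha_{j,r}=0$ for $r\le i<k$. The last identity makes the factors $w$ cancel when we raise \eqref{early} and \eqref{late} to the powers $c_j$ and multiply. Thus
\[
\prod_jp_j^{c_j}\equiv g_i^{U_i}=1\pmod{\ell_i},\qquad1\le i<k,
\]
that is,
\[
\prod_{c_j>0}p_j^{c_j}\equiv\prod_{c_j<0}p_j^{-c_j}\pmod{L_{k-1}}.
\]
Only indices $j>k$ occur here, and for these $p_j\le q_j^\Theta$ by \eqref{psize}, since $k\to\infty$ with $X$. Both products are therefore at most $X^\Theta<L_{k-1}$, so they are equal. The $p_j$ are distinct primes, whence $c=0$.
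\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{sharp}}]
Take $\theta=A+1$, $B=B(q,A)$, $\eta=0$, and $\rho=1/(2+2|A|)$. The $q_j$ counted in \eqref{local} are covered by $O(1)$ intervals $[x,x+x^{-A}]$ with $x\asymp e^u$, so Proposition~\ref{key} applies. By (a), the $\phi_j$ are linearly independent over $\mathbb Q$. Moreover,
\[
q_j\le e^{\phi_j}\le q_j+2\rho q_j^{-A}.
\]
Both bounds are non-decreasing in $j$, so they also hold for the increasing rearrangement $\tilde q$ of $\{e^{\phi_j}\}$. This gives \eqref{pert}.

For consecutive integers of $\tilde q$ we have $\log(\tilde\nu_{n+1}/\tilde\nu_n)=\langle c,\phi\rangle$ with $c\ne0$. Here $H(c)\le\tilde\nu_{n+1}$, because $q_j\le e^{\phi_j}$. By (a),
\[
\tilde\nu_{n+1}-\tilde\nu_n\ge\tfrac12\tilde\nu_{n+1}\min(1,\langle c,\phi\rangle)\gg_\eps\tilde\nu_{n+1}^{-A-B-\eps}.
\]

Under the additional hypothesis, there are arbitrarily large $x$ for which $[x,x+x^{-A}]$ contains $r\ge2$ terms of $q$, where $r=x^{B+o(1)}$. After any perturbation satisfying \eqref{pert}, these terms lie within $O(x^{-A})$ of $x$. Two of them are then at distance at most $x^{-A-B+o(1)}$, so $\gamma(\tilde q)\ge A+B$.
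\end{proof}

In Theorem~\ref{general} the integers may be arbitrarily dense, and we do not try to separate them. Instead, we arrange that very close integers are ordered lexicographically.

\begin{proof}[\textbf{Proof of Theorem~\ref{general}}]
Put $\lambda=\log q_1$. For $m\ge1$, divide $[\lambda+m-1,\lambda+m)$ into $D_m$ half-open cells of equal length, and let $I(n)$ be the cell containing $\log q_n$. By the hypothesis on $\omega$, we can choose non-decreasing integers $D_m\ge m+2$ with $\log D_m=e^{o(m)}$ such that $|e^u-q_n|\le e^{-\omega(q_n)}$ for all $u\in I(n)$.

Choose powers of three $t_1<t_2<\cdots$ such that $4e^{-t_n}<|I(n)|$. Let $\xi_I$ be uniformly distributed in the left half of the cell $I$, and let $d_n$ be uniformly distributed in $[e^{-t_n},2e^{-t_n}]$, all independently. Define
\[
\log\tilde q_n=\xi_{I(n)}+d_n\in I(n).
\]
These numbers are almost surely linearly independent over $\mathbb Q$. Sorting them only permutes indices within cells, and so preserves the required bound. We keep the present labelling during the proof.

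For large $m$, let $\mathcal A_m$ be the finite set of multi-indices $\alpha$ with $|\alpha|\le m/\lambda$ that are supported on $\{n:\log q_n<\lambda+m\}$. It contains every $\alpha$ with $\tilde q^\alpha\le e^m$. Let $W$ be the least power of three with $W\ge m^2\log D_m$, so that $W=e^{o(m)}$. Call $n$ \emph{early} if $t_n\le W$, and \emph{late} otherwise. Put
\[
\Lambda(\alpha)=\sum_n\alpha_n\xi_{I(n)}+\sum_{n\text{ early}}\alpha_nd_n.
\]
For $\alpha\in\mathcal A_m$, this is a sum of at most $m/\lambda$ terms from a list of at most $mD_m+\log_3W$ independent variables, each with density at most $e^W$. The differences $\Lambda(\alpha)-\Lambda(\beta)$ therefore give at most $\exp(O(m\log D_m))=e^{o(W)}$ distinct integer linear forms. A non-zero form has modulus at most $e^{-2W}$ with probability at most $2e^{-W}$. By the Borel--Cantelli lemma, we may fix a realization such that, for all large $m$,
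\begin{equation}\label{dich}
\Lambda(\alpha)=\Lambda(\beta)\quad\text{or}\quad|\Lambda(\alpha)-\Lambda(\beta)|>e^{-2W},\qquad\alpha,\beta\in\mathcal A_m.
\end{equation}

For $\alpha\in\mathcal A_m$ and late $n$ we have
\[
\sum_{r\text{ late}}\alpha_rd_r\le\frac{2m}\lambda e^{-3W}<e^{-2W},\qquad\sum_{r>n}\alpha_rd_r\le\frac{2m}\lambda e^{-3t_n}<d_n.
\]
So the numbers $\tilde q^\alpha$ are ordered first by $\Lambda(\alpha)$, and then lexicographically by the late coordinates of $\alpha$. Given $0\ne\beta\in\mathcal A_m$, the set $\{\alpha\in\mathcal A_m:\tilde q^\alpha\le\tilde q^\beta\}$ is thus the disjoint union of $\{\alpha:\Lambda(\alpha)<\Lambda(\beta)\}$, the singleton $\{\beta\}$, and the at most $|\beta|\le m/\lambda$ sets
\[
\{\alpha:\ \Lambda(\alpha)=\Lambda(\beta),\ \alpha_r=\beta_r\text{ for late }r<n,\ \alpha_n=v\},\qquad n\text{ late},\quad0\le v<\beta_n.
\]

Let $P(z)=\sum_{\alpha\in\mathcal A_m}a_\alpha z^\alpha$, and let $\|P\|_\infty$ be its supremum on the torus. Every set in the decomposition except the first is cut out by a coset of a subgroup of the character lattice. Restricting the coefficients of $P$ to a coset is convolution with a measure of norm one, and does not increase $\|P\|_\infty$.

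For the first set we use a convolution argument of the kind found in \cite{Bay}. Put $b=\Lambda(\beta)\ll m^2$. The even trapezoid which equals $1$ on $[0,b-e^{-2W}]$ and vanishes on $[b,\infty)$ is the Fourier transform of a function $K$ with $|K(t)|\ll\min(b,|t|^{-1},e^{2W}t^{-2})$. Thus $\int|K|\ll W$. By \eqref{dich},
\[
\sum_{\Lambda(\alpha)<\Lambda(\beta)}a_\alpha z^\alpha=\int_{\mathbb R}K(t)\sum_\alpha a_\alpha z^\alpha e^{-it\Lambda(\alpha)}\,dt,
\]
and the inner sum is a value of $P$ because $\Lambda$ is linear. Altogether,
\begin{equation}\label{partial}
\Bigl\|\sum_{\tilde q^\alpha\le\tilde q^\beta}a_\alpha z^\alpha\Bigr\|_\infty\ll W\|P\|_\infty.
\end{equation}

Now suppose that $f(s)=\sum a_\nu\nu^{-s}$, summed over the integers of $\tilde q$, converges somewhere and extends analytically to $\{\Re s>0\}$ with $|f|\le1$. Perron's formula for Riesz means \cite[Ch.~VII]{HR} states that, for large $c$,
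\[
R_x(t):=\sum_{\log\nu<x}a_\nu\Bigl(1-\frac{\log\nu}x\Bigr)\nu^{-it}=\frac1{2\pi ix}\int_{\Re w=c}f(w+it)\frac{e^{xw}}{w^2}\,dw.
\]
Moving the contour to $\Re w=1/x$ gives $|R_x|\le e/2$. The polynomial $2R_m-R_{m/2}$ has coefficients $a_\nu$ for $\nu\le e^{m/2}$. By Kronecker's theorem it corresponds to a polynomial $P$ as above with $\|P\|_\infty\le3e/2$. Applying \eqref{partial} with $m=\lceil2\log Y\rceil$, we find that
\[
\sup_{t\in\mathbb R}\Bigl|\sum_{\nu\le Y}a_\nu\nu^{-it}\Bigr|\le Y^{o(1)}.
\]
Partial summation now gives uniform convergence in $\{\Re s\ge\eps\}$ for every $\eps>0$.

For the last assertion we use the classical logarithmic growth of triangular truncation, see \cite{KP}. For each large $m$, put $x=e^{4m}$ and $N=\lfloor\exp(x^\delta/2)\rfloor$, and consider
\[
u_j=xe^{j/N},\qquad v_k=xe^{3-k/N},\qquad1\le j,k\le N.
\]
Move each of these numbers by at most $\exp(-x^\delta)$, so that together, over all large $m$, they form a sequence of Beurling primes $q$. Let $\tilde q$ be any sequence of Beurling primes with $|\tilde q_n-q_n|\le\exp(-q_n^\delta)$. The corresponding terms of $\tilde q$ satisfy
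\begin{equation}\label{tri}
\Bigl|\log(\tilde u_j\tilde v_k)-8m-3-\frac{j-k}N\Bigr|<\frac1{2N}.
\end{equation}
By Hilbert's inequality, the polynomials
\[
f_m(s)=\frac1N\sum_{j\ne k}\frac{(\tilde u_j\tilde v_k)^{-s}}{k-j}
\]
satisfy $|f_m|\le\pi$ in $\{\Re s>0\}$. Hence $f=\sum m^{-2}f_m$ is bounded and analytic there. The moduli of the coefficients of $f_m$ have sum $\asymp\log N\asymp x^\delta$, so the Dirichlet series of $f$ converges absolutely for $\sigma>\delta/2$. By \eqref{tri}, the terms of $m^{-2}f_m$ with $j<k$ are consecutive in this series. At $s=\delta/4$ their sum is $\asymp m^{-2}x^{\delta/2}$, which tends to infinity. So the series diverges at this point, and Bohr's theorem fails for $\tilde q$.
\end{proof}

We collect some known facts for the last proof. If $\pi_q(x)=\li(x)+O(1)$, then $\zeta_q(s)=se^{Z_q(s)}/(s-1)$, where
\[
Z_q(s)=s\int_1^\infty\frac{\pi_q(x)-\li(x)}{x^{s+1}}\,dx+\sum_{n\ge1}\sum_{k\ge2}\frac{q_n^{-ks}}k
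\]
is analytic for $\sigma>1/2$. The assertion about $\zeta_q$ in Theorem~\ref{RH} thus follows from the one about $\pi_q$. Write $\mathcal L=\sqrt{\log(|t|+2)}$. For $1/2<\sigma_0<1$ and $a=e^{Z_q(1)}$ we have the standard implication
\begin{equation}\label{perron}
Z_q(s)\ll\mathcal L\ \text{ for }\sigma_0\le\sigma\le2\quad\Longrightarrow\quad N_q(x)=ax+O_\eps(x^{\sigma_0+\eps}).
\end{equation}
Indeed, in Perron's formula for $\int_x^{x+1}N_q(u)\,du$ the kernel is $O(x^\sigma\min(|s|^{-1},x|s|^{-2}))$. One moves the contour to $\sigma=\sigma_0$ and uses the monotonicity of $N_q$.

Let $x_n=\li^{-1}(n)$. Since $\li'\le1$, we have $x_{n+1}-x_n\ge1$. Let $Q_n\in[x_n,x_{n+1}]$ be independent random variables with distribution $d\li$. It is shown in \cite[proof of Theorem 1.3]{BKP}, following \cite{BV}, that almost surely
\begin{equation}\label{BV}
\sum_{Q_n\le x}Q_n^{-it}-\int_1^xu^{-it}\,d\li(u)\ll\sqrt x\,\mathcal L,\qquad x\ge1,\quad t\in\mathbb R,
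\end{equation}
and consequently $Z_Q(s)\ll_{\sigma_0}\mathcal L$ for $\sigma\ge\sigma_0>1/2$.

\begin{proof}[\textbf{Proof of Theorem~\ref{RH}}]
$(i)$ Apply Theorem~\ref{sharp} to $\{x_n\}$ with $A=0$, for which $B=0$. We obtain Beurling primes with $|q_n-x_n|\le1$ and $\gamma(q)\le0$. In particular, $\pi_q(x)=\li(x)+O(1)$. Hilberdink and Lapidus \cite{HL} proved that an estimate $\sum_{q_n^k\le x}\log q_n=x+O(x^\alpha)$ with $\alpha<1$ implies the formula for $N_q$ stated in $(i)$. That formula in turn gives $\gamma(q)\ge0$.

\smallskip
$(ii)$ Let $q$ be a realization of $\{Q_n\}$ satisfying \eqref{BV}. Put $\eta=\delta/5$ and $\kappa=\eta^2/10=\delta^2/250$. Apply Proposition~\ref{key} with this $\eta$ and with $\theta=1+2\kappa$, $B=0$, $\rho=1$. Since $\eta\le1/10$, we have $\tau+9\kappa\le1+4.8\eta$. Fix $\eps>0$ with $\tau+9\kappa+\eps<1+\delta$.

For $m\ge1$, split $I_m=\{j:e^{m-1}<q_j\le e^m\}$ into $O(e^{3\kappa m})$ non-empty classes $E$, each with $O(e^{(1-3\kappa)m})$ elements. For these classes let $\xi_E$ be uniformly distributed in $[0,e^{-m}]$, all independently, and put
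\[
\log\tilde q_j=\phi_j+\xi_E,\qquad j\in E.
\]
Then $0\le\tilde q_j-q_j\ll1$, so $\pi_{\tilde q}(x)=\li(x)+O(1)$.

We first estimate the gaps. Let $X$ be a large power of two, and let $M$ be as in Proposition~\ref{key}(b). To each $c$ with $H(c)\le X$ associate the vector $C$ with entries $C_E=\sum_{j\in E}c_j$. Put $y_E=\min_{j\in E}q_j$. Then $C$ is a difference of two multi-indices $\alpha$ with $\prod_Ey_E^{\alpha_E}\le X$, and the number of such $\alpha$ is at most
\[
X^{4\kappa}\prod_E(1-y_E^{-4\kappa})^{-1}\ll X^{4\kappa}.
\]
Hence $O(X^{8\kappa})$ vectors $C$ occur. If $C_E\ne0$, then $MC_E\xi_E$ is uniform on an interval of length at least $M/(eX)\ge1$. For $C\ne0$, the inequality $\|M\sum_EC_E\xi_E\|\le X^{-9\kappa}$ therefore has probability at most $4X^{-9\kappa}$. By the Borel--Cantelli lemma, almost surely it holds for no $C\ne0$ once $X$ is large.

On the other hand, (b) gives $\|M\langle c,\phi\rangle\|\ll X^{-10\kappa}\log X$. For $C\ne0$ we conclude that
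\[
\Bigl|\sum_jc_j\log\tilde q_j\Bigr|\ge\frac{X^{-9\kappa}}{2M}\ge X^{-1-\delta}.
\]
If $C=0$ and $c\ne0$, the sum equals $\langle c,\phi\rangle$, and (a) gives the lower bound $X^{-1-\delta}$ directly. So almost surely $\tilde q$, once sorted, is a sequence of Beurling primes with $\gamma(\tilde q)\le\delta$.

We turn to the zeta function. Let $x=e^m$ and $1/2\le\sigma\le2$, and put
\[
P_m(s)=\sum_{j\in I_m}q_j^{-s},\qquad F_m(s)=\sum_{j\in I_m}\tilde q_j^{-s}.
\]
By \eqref{BV} and integration by parts, $P_m(s)\ll x^{1-\sigma}/|s|+x^{1/2-\sigma}\mathcal L$. Also,
\[
\mathbb EF_m(s)=\psi(s/x)\sum_{j\in I_m}e^{-s\phi_j},\qquad\psi(z)=\frac{1-e^{-z}}z,
\]
where $|\psi(z)|\le\min(1,2/|z|)$ and $|\psi(z)-1|\le\min(2,|z|)$ for $\Re z\ge0$. We claim that
\[
\mathbb EF_m(s)-P_m(s)\ll x^{1-\sigma-\kappa}\mathcal L.
\]
For $|s|>x^{1+\kappa}$, each of the two terms satisfies this bound. For $|s|\le x^{1+\kappa}$, we have $e^{-s\phi_j}=q_j^{-s}(1+O(x^{-\kappa}))$. The difference is then $(\psi(s/x)-1)P_m(s)+O(x^{1-\sigma-\kappa})$, and the claim follows again.

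The function $F_m(s)$ is a sum of $O(x^{3\kappa})$ independent terms of size $O(x^{1-\sigma-3\kappa})$. Hoeffding's inequality gives, for some $c_0>0$,
\[
\mathbb P\bigl(|F_m(s)-\mathbb EF_m(s)|>x^{1-\sigma-\kappa}\mathcal L\bigr)\le4(|t|+2)^{-c_0x^\kappa}.
\]
This is summable over all large $m$ and all points of $x^{-1}(\mathbb Z+i\mathbb Z)$ in the strip. Since $F_m'(s)\ll mx^{1-\sigma}$, we can pass from these points to the whole strip. Thus, almost surely, $F_m(s)-P_m(s)\ll x^{1-\sigma-\kappa}\mathcal L$ uniformly in $m$ and $s$.

Up to the bounded contribution of prime powers, $Z_{\tilde q}-Z_q$ equals $\sum_m(F_m-P_m)$. It follows that $Z_{\tilde q}(s)\ll\mathcal L$ for $\sigma_0\le\sigma\le2$, whenever $\sigma_0>1-\kappa$. As $\kappa>\delta^2/300$, the estimate for $N_{\tilde q}$ follows from \eqref{perron}.

\smallskip
$(iii)$ By \eqref{perron} and \eqref{BV}, it is enough to prove that $\gamma(Q)\le1$ almost surely. Fix $\eps>0$. A pair of distinct coprime products of the $Q_n$ has the form $Q_k^j\nu,\ \mu$, where $j\ge1$ and $\nu,\mu$ are products of $Q_1,\dots,Q_{k-1}$. Call the pair \emph{bad} if
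\[
|\log(Q_k^j\nu/\mu)|\le\mu^{-2-3\eps}.
\]
Fix the exponent vectors of $\nu$ and $\mu$, and condition on the variables occurring in them. For a bad pair, $Q_k^j\nu\le e\mu$, so $\nu\le e\mu$ and $j\ll\log(e\mu)$. For each $j$, the variable $Q_k$ must lie in an interval of length $O(\nu^{-1}\mu^{-1-3\eps})$ which does not depend on $k$. The densities of all the $Q_k$ sum to at most $1$. The conditional expectation of the number of bad $(j,k)$ is therefore
\[
\ll\nu^{-1}\mu^{-1-3\eps}\log(e\mu)\ll(\nu\mu)^{-1-\eps}.
\]
Since $Q_n\ge x_n$, the expected number of bad pairs is $\ll\prod_n(1-x_n^{-1-\eps})^{-2}<\infty$. Almost surely, then, there are finitely many bad pairs, and the $\log Q_n$ are linearly independent over $\mathbb Q$. After cancelling common factors, we obtain $\log(\nu_{n+1}/\nu_n)\gg\nu_{n+1}^{-2-3\eps}$. Hence $\gamma(Q)\le1+3\eps$, and we let $\eps\to0$ along a sequence.
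\end{proof}

\section{Further discussion}
\subsection*{Gaps bounded below}
The infimum defining $\gamma(\tilde q)$ in Theorem~\ref{sharp} cannot always be attained. Take $q_n=n+1$ and $A=0$, so that $B=0$. Every perturbation satisfying \eqref{pert} has $\log\zeta_{\tilde q}(\sigma)\gg(\sigma-1)^{-1}$ as $\sigma\to1^+$, whereas gaps bounded below would give $\zeta_{\tilde q}(\sigma)\ll(\sigma-1)^{-1}$.

We do not know whether the gaps in Theorem~\ref{RH}$(i)$ can be bounded below. Such a system could not consist of ordinary integers: multiplicative independence would give $\pi_q(x)\le\pi(x)$, while $\li(x)-\pi(x)$ is unbounded above by Littlewood's theorem. The problem is thus close to the question of Lagarias \cite{Lag}, see also \cite{Ru23}, of whether Beurling integers with gaps bounded above and below must be ordinary integers.

\subsection*{Two remaining questions}
We have not been able to combine the gap exponent of Theorem~\ref{RH}$(i)$ with the error term of Theorem~\ref{RH}$(iii)$. The difficulty is that the check digits produce values of $t$ for which the numbers $e^{-it\phi_j}$ are strongly aligned. The random shifts used for part $(ii)$ recover only a small power of cancellation.

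The counterexample in Theorem~\ref{general} has $\sigma_c(\zeta_q)=\infty$. We do not know whether Bohr's theorem can fail for a Beurling system with $\sigma_c(\zeta_q)<\infty$.

\end{document}
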